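\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HF}{\widehat{\mathrm{HF}}}
\newcommand{\HFK}{\widehat{\mathrm{HFK}}}
\newcommand{\SFH}{\mathrm{SFH}}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Image}{Im}

\begin{document}

\title[Zero surgery and incompressible tori]{Zero surgery and incompressible tori in homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Floer homology, splicing, incompressible torus}

\begin{abstract}
We give a short proof of Eftekhary's theorem that a homology sphere containing an incompressible torus is not an $L$-space. The torus carries two curves, each bounding a surface on one side, and zero surgery on either curve is a connected sum. The theorem follows by comparing the K\"unneth formula for these sums with the surgery formula of Ozsv\'ath and Szab\'o. Neither bordered Floer homology nor immersed curves are used.
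\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and the main result}
All Floer groups have coefficients in $\F=\Z/2\Z$ unless stated otherwise. An integer homology sphere $Y$ is an \emph{$L$-space} if $\HF(Y)=\F$. Ozsv\'ath and Szab\'o conjectured that the only irreducible examples are $S^3$ and the Poincar\'e sphere. The subject of this paper is the toroidal case of that conjecture.

\begin{thm}[Eftekhary \cite{Ef-tori}]\label{thm:intro}
Let $Y$ be an integer homology sphere containing an incompressible torus. Then $\dim\HF(Y)>1$.
\end{thm}

Such a $Y$ is the \emph{splice} of two non-trivial knots $K_1\subset Y_1$ and $K_2\subset Y_2$ in homology spheres: the exteriors are glued so that the longitude of each knot is the meridian of the other. Hedden and Levine \cite{HeL} used bordered Floer homology to prove the theorem when $Y_1$ and $Y_2$ are $L$-spaces. Eftekhary's proof of the general case starts from his splicing formula \cite{Ef-splicing}, identifies the maps in it by counting holomorphic polygons, and ends with a case analysis of a $6\times6$ block matrix. Hanselman, Rasmussen and Watson \cite{HRW} gave a second proof, with the bound $\dim\HF(Y)\geq5$. Its last step is a quick count of intersection points, but that count rests on bordered Floer homology and on their structure and pairing theorems for immersed curves with local systems. Baldwin and Sivek \cite{BS} found an argument by exact triangles, written for instanton homology and adaptable to $\HF$, which again needs $Y_1$ and $Y_2$ to be $L$-spaces.

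The proof below covers the general case and uses no formula for the Floer homology of a splice. Beyond the basic properties of $\HF$ and $\HFK$, its inputs are the integer surgery formula \cite{OS-surgery} and Juh\'asz's decomposition theorem \cite{Ju2}.

\subsection{Two rank inequalities for a splice}
For a closed three-manifold $Z$ put $n(Z)=\dim\HF(Z)$. For a knot $K$ in a homology sphere $Z$ put
\[
n(K)=\dim\HFK(Z,K),\qquad n(K,m)=\dim\HFK(Z,K,m).
\]
The knot is \emph{Floer simple} if $n(K)=n(Z)$. Attaching a zero-framed two-handle along $K$, and undoing the surgery by a two-handle along the dual knot, give maps
\[
F_K\colon\HF(Z)\to\HF(Z_0(K)),\qquad G_K\colon\HF(Z_0(K))\to\HF(Z).
\]
Let $Y$ be the splice of knots $K_i\subset Y_i$ of genus $g_i\geq1$.

\begin{prop}\label{prop:first}
$n(Y)\geq n(K_1,g_1)\cdot\big(n(K_2)-n(Y_2)\big)$.
\end{prop}

\begin{prop}\label{prop:second}
$n(Y)\geq\rk G_{K_1}\cdot\rk F_{K_2}$.
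\end{prop}

If $Y$ is an $L$-space, the first inequality forces both knots to be Floer simple. This already gives the theorem of Hedden and Levine. For a Floer simple knot the surgery formula is explicit, and it will show that both ranks in the second inequality are at least $2$, a contradiction.

Several ideas are borrowed. Surgery on curves in the splicing torus, combined with reordering two-handles and the K\"unneth formula, is the method of \cite{BS}, which is the closest earlier work. Comparing the top group of $\HFK$ with the zero surgery goes back to \cite[Corollary 4.5]{OS-knot}, and was developed with twisted coefficients by Ni \cite{Ni-spheres,Ni-G}. Hom and Lidman \cite{HoL} count ranks in the twisted mapping cone when a zero surgery has an $S^2\times S^1$ summand. Cutting along horizontal surfaces and product annuli, as in Lemma~\ref{lem:sutured}, is a technique of \cite{Ni-fibred,Ju2}.

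\section{Surgery on knots in homology spheres}\label{sec:surgery}

In this section $K$ is a knot in a homology sphere $Z$. Everything before Lemma~\ref{lem:top} is quoted from the literature.

\subsection{The knot complex}
We use the following facts from \cite{OS-knot,Ra}. Both $\HF(Z)$ and $\HFK(Z,K)$ have Euler characteristic $1$, so $n(Z)$ and $n(K)$ are odd. Moreover $n(K)\geq n(Z)$, and there is a symmetry $\HFK_d(Z,K,m)\cong\HFK_{d-2m}(Z,K,-m)$. The genus of $K$ is the largest $m$ with $n(K,m)\neq0$; see \cite{OS-genus}, and \cite[Section 1]{Ju2} for arbitrary $Z$. Hence a non-trivial knot has $n(K)\geq3$, and its knot Floer homology is non-zero in both parities of the Maslov grading.

Let $C=\bigoplus C(i,j)$ be a reduced model for $\mathrm{CFK}^\infty(Z,K)$. Thus $C(i,j)$ is a copy of $\HFK(Z,K,j-i)$ with Maslov grading raised by $2i$. The differential raises neither $i$ nor $j$, and has no component preserving both. Set
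\[
A_s=H_*\big(C\{\max(i,j-s)=0\}\big),\qquad B=H_*\big(C\{i=0\}\big)=\HF(Z).
\]
The map $v_s\colon A_s\to B$ is induced by discarding the part with $i<0$. The map $h_s\colon A_s\to B$ is induced by discarding the part with $j<s$, translating $C\{j=s\}$ to $C\{j=0\}$, and applying a grading-preserving isomorphism
\[
\varphi\colon H_*(C\{j=0\})\to B
\]
which does not depend on $s$. In particular $v_0$ and $h_0$ preserve the Maslov grading.

\subsection{Two-handle maps and surgery formulas}\label{subsec:formulas}
Cobordism maps are always summed over all $\SpinC$ structures, and handles are attached away from the basepoint. These maps respect composition and do not depend on the handle decomposition \cite{OS-four,Ze}. The K\"unneth formula \cite{OS-prop} comes from taking the connected sum of Heegaard diagrams at their basepoints. The same construction with Heegaard triples shows that a framed link in $Z\#Z'$ which misses the separating sphere induces the tensor product of the maps of its two parts.

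The maps $F_K$ and $G_K$ belong to exact triangles of two-handle maps \cite[Section 9]{OS-prop}:
\begin{gather*}
\cdots\to\HF(Z)\xrightarrow{F_K}\HF(Z_0(K))\to\HF(Z_1(K))\to\cdots,\\
\cdots\to\HF(Z_0(K))\xrightarrow{G_K}\HF(Z)\xrightarrow{E_K}\HF(Z_{-1}(K))\to\cdots.
\end{gather*}
The ranks in an exact triangle are determined by the three dimensions. Reversing orientation preserves dimensions and exchanges the slopes $\pm1$. So if $\overline K$ denotes $K$ regarded as a knot in $-Z$, then
\begin{equation}\label{eq:mirror}
\rk F_K=\rk G_{\overline K}.
\end{equation}

Let $\Fb$ be the algebraic closure of $\F$. For $t\in\Fb\setminus\{0\}$, let $\Fb_t$ denote $\Fb$ with the generator of $H^1(Z_0(K);\Z)$ acting by $t$, and put
\[
d_s(K,t)=\dim_{\Fb}\HF(Z_0(K),s;\Fb_t).
\]
Here $s$ stands for the $\SpinC$ structure whose Chern class evaluates to $2s$ on a capped-off Seifert surface.

\begin{thm}[Ozsv\'ath--Szab\'o]\label{thm:surgery}\
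\begin{itemize}
\item[(a)] $d_s(K,t)=\dim A_s+\dim B-2\rk(v_s+th_s)$ for all $s\in\Z$ and $t\neq0$.
\item[(b)] Define $D\colon\bigoplus_{s\in\Z}A_s\to\bigoplus_{s\in\Z}B$ by
\[
D(s,a)=(s,v_sa)+(s-1,h_sa).
\]
Then $\Coker D$ embeds in $\HF(Z_{-1}(K))$ in such a way that $E_K(x)$ is the sum over $s\in\Z$ of the classes of $(s,x)$.
\end{itemize}
\end{thm}

Part (b) is the $\HF$ version of \cite[Theorem 1.1]{OS-surgery} for the slope $-1$; see Section 4 of that paper. For (a), the twisted zero surgery formula says that $\HF(Z_0(K),s;\F[q^{\pm1}])$ is the homology of the mapping cone of $v_s+qh_s$. It is stated in this form in \cite[Theorem 2.2]{HoL}; see also \cite[Section 4.8]{OS-surgery} and \cite[Section 3]{Ni-G}. Since $\F[q^{\pm1}]$ is a principal ideal domain, the universal coefficient theorem allows us to set $q=t$.

\subsection{The top Alexander grading}
If $\Sigma$ is a Seifert surface for $K$, let $Z(\Sigma)$ be the complement of $\Sigma\times I$ in $Z$, with sutured annulus $\partial\Sigma\times I$.

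\begin{thm}[Juh\'asz; {\cite[Proposition 9.2]{Ju1}, \cite[Theorems 1.3 and 1.5]{Ju2}}]\label{thm:juhasz}\
\begin{itemize}
\item[(a)] The exterior of $K$ with two meridional sutures has $\SFH\cong\HFK(Z,K)$. If $\Sigma$ has genus $g$, then $\SFH(Z(\Sigma))\cong\HFK(Z,K,g)$.
\item[(b)] Let $(M',\gamma')$ be obtained by decomposing a balanced sutured manifold $(M,\gamma)$ along a surface $S$ without closed components. Suppose that each component of $R(\gamma)$ contains at most one closed curve of $\partial S$, and that any such curve is non-zero in $H_1(R(\gamma))$. Then $\SFH(M',\gamma')$ is a direct summand of $\SFH(M,\gamma)$.
\end{itemize}
\end{thm}

The top group can also be read from the map $v_{g-1}$.

\begin{lem}\label{lem:top}
If $K$ has genus at most $g$, then
\[
\dim A_{g-1}+\dim B-2\rk v_{g-1}=2\,n(K,g).
\]
\end{lem}

\begin{proof}
For a linear map $f$ write $e(f)=\dim\Ker f+\dim\Coker f$. The left-hand side is $e(v_{g-1})$. Let $X=C\{i=0,\,j\leq g-1\}$. Since $C(i,j)=0$ for $j-i>g$, there are short exact sequences
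\begin{gather*}
0\to C(-1,g-1)\to C\{\max(i,j-g+1)=0\}\xrightarrow{\ \pi\ }X\to0,\\
0\to X\xrightarrow{\ \iota\ }C\{i=0\}\to C(0,g)\to0.
\end{gather*}
We have $v_{g-1}=\iota_*\pi_*$, and the long exact sequences give $e(\pi_*)=e(\iota_*)=n(K,g)$.

Consider the composite $C(0,g)\to H_*(X)\to C(-1,g-1)$ of the two connecting maps. As $C$ is reduced and $C(-1,g)=0$, it is the component of $\partial^2$ from $(0,g)$ to $(-1,g-1)$, so it vanishes. By exactness, $\Ker\iota_*\subset\Image\pi_*$. This inclusion implies $e(\iota_*\pi_*)=e(\iota_*)+e(\pi_*)$.
\end{proof}

\section{Surgery along the splicing torus}\label{sec:splicing}

\subsection{The two longitudes}
Let $K_i\subset Y_i$, $i=1,2$, be knots of genus $g_i\geq1$ in homology spheres. Denote the exterior, meridian and longitude of $K_i$ by $M_i$, $\mu_i$ and $\lambda_i$, and the zero surgery on $K_i$ by $Y_i^0$. Write the splice as
\[
Y=M_1\cup\big(T\times[1,2]\big)\cup M_2,\qquad\partial M_i=T\times\{i\},
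\]
where $\lambda_1=\mu_2$ and $\lambda_2=\mu_1$ as slopes on the torus $T$. Let $J_i=\lambda_i\times\{i\}$, a knot in $Y$. It bounds a genus $g_i$ Seifert surface $\Sigma_i\subset M_i$ of $K_i$, so its zero framing is the framing given by the torus.

In the zero surgery on $J_i$, the annulus left over from $T\times\{i\}$ is capped off by two meridian disks to form a sphere $S_i$. Each side of the torus acquires a two-handle along $\lambda_i$. Therefore
\begin{equation}\label{eq:sums}
Y_0(J_1)=Y_1^0\,\#\,Y_2\quad\text{along }S_1,\qquad\qquad Y_0(J_2)=Y_1\,\#\,Y_2^0\quad\text{along }S_2.
\end{equation}
In the first sum $J_2$ lies in the summand $Y_2$, where it is a longitude of $K_2$. It is thus isotopic to $K_2$, and the zero framings agree. The same holds for $J_1$ and $K_1$ in the second sum. Since $Y_2$ is a homology sphere, the K\"unneth formula gives
\begin{equation}\label{eq:kunneth}
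d_s(J_1,t)=n(Y_2)\cdot d_s(K_1,t)\qquad\text{for all $s$ and all $t\neq0$.}
\end{equation}

\subsection{The first inequality}
In \eqref{eq:kunneth} the second side of the torus contributes the factor $n(Y_2)$. To the top knot Floer group of $J_1$ it contributes the factor $n(K_2)$, which may be larger.

\begin{lem}\label{lem:sutured}
$n(J_1,g_1)\geq n(K_1,g_1)\cdot n(K_2)$.
\end{lem}

\begin{proof}
Absorb $T\times[1,2]$ into $M_2$, and write $\Sigma=\Sigma_1$. Cutting $M_1$ along $\Sigma$ gives the sutured manifold $N=Y_1(\Sigma)$, whose sutured annulus $Q$ is $T$ cut along $\lambda_1$. Then $Y(\Sigma)=N\cup_QM_2$, with sutured annulus $\partial M_2\setminus Q$. We make three decompositions, each permitted by Theorem~\ref{thm:juhasz}(b).

First, choose a collar $\Sigma\times I$ of $R_+$ in $N$ which meets $Q$ in one half of $Q$. Take the union of the inner face of this collar with the other half of $Q$, and push that half slightly into $M_2$. The result is a decomposing surface whose boundary is parallel to the suture of $Y(\Sigma)$. It cuts $Y(\Sigma)$ into a copy of $N$ and
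\[
P=(\Sigma\times I)\cup_{\partial\Sigma\times I}M_2.
\]
The single suture of $P$ is a curve of slope $\lambda_1$ on $\partial M_2$.

Second, since $g_1\geq1$ there is a non-separating simple closed curve $c\subset\Sigma$. Decompose $P$ along $c\times I$. This replaces $\Sigma$ by a connected surface $\Sigma'$ with two new boundary circles, each carrying a suture.

Third, cut $\Sigma'$ down to a collar of $\partial\Sigma$ along arcs with endpoints on the new circles, and decompose along the corresponding product disks. What remains of $P$ is $M_2$ with two sutures of slope $\lambda_1=\mu_2$.

Thus $\SFH(N)\otimes\HFK(Y_2,K_2)$ is a summand of $\SFH(Y(\Sigma))$, and Theorem~\ref{thm:juhasz}(a) gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:first}]
Put $s=g_1-1$. A non-zero minor of $v_s$ remains non-zero in $v_s+th_s$ for all but finitely many $t$. So we can choose $t\neq0$ such that $\rk(v_s+th_s)\geq\rk v_s$ for the knot $K_1$. By Theorem~\ref{thm:surgery}(a) and Lemma~\ref{lem:top},
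\[
d_s(K_1,t)\leq2\,n(K_1,g_1).
\]
For the knot $J_1\subset Y$ put $\delta=\rk(v_s+th_s)-\rk v_s$. The same two results, followed by Lemma~\ref{lem:sutured}, give
\[
d_s(J_1,t)=2\,n(J_1,g_1)-2\delta\geq2\,n(K_1,g_1)\,n(K_2)-2\delta.
\]
Substituting both estimates in \eqref{eq:kunneth} yields
\begin{equation}\label{eq:delta}
\delta\geq n(K_1,g_1)\cdot\big(n(K_2)-n(Y_2)\big).
\end{equation}
Finally $\delta\leq n(Y)$, because the maps for $J_1$ take values in $\HF(Y)\otimes\Fb$.
\end{proof}

\subsection{The second inequality}

\begin{proof}[Proof of Proposition~\ref{prop:second}]
We show that the composite
\[
\HF(Y_0(J_1))\xrightarrow{G_{J_1}}\HF(Y)\xrightarrow{F_{J_2}}\HF(Y_0(J_2))
\]
has rank $\rk G_{K_1}\cdot\rk F_{K_2}$. It is induced by a cobordism $W$ with two two-handles, attached to $Y_0(J_1)=Y_1^0\#Y_2$ along $J_2$ and along the dual knot $J_1^*$ of $J_1$.

Attach the handle along $J_2$ first. By the remark after \eqref{eq:sums}, this is the zero-framed handle along $K_2$ in the summand $Y_2$. It produces the manifold $Y'$ obtained from $Y$ by zero surgery on both $J_1$ and $J_2$, which contains both spheres $S_1$ and $S_2$.

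Now $Y'$ is also the zero surgery on $J_1$ in the second sum of \eqref{eq:sums}. Hence $S_2$ cuts off a summand $Y_1^0$ of $Y'$ which contains $J_1^*$, and in which $J_1^*$ is the framed dual knot of $K_1$. The region between $S_1$ and $S_2$ is $T\times[1,2]$ with two-handles attached on opposite sides along $\lambda_1$ and $\lambda_2$. These slopes meet once, so the region is $S^2\times I$. We may therefore isotope $J_1^*$ out of this region, missing a basepoint chosen on $S_1$. It then lies on the side of $S_1$ which the first handle did not touch.

So $W$ is given by a framed link in $Y_1^0\#Y_2$ disjoint from $S_1$. Up to diffeomorphisms of the summands, its components are the dual knot of $K_1$ and the zero-framed knot $K_2$. By Subsection~\ref{subsec:formulas}, the map induced by $W$ has the same rank as $G_{K_1}\otimes F_{K_2}$.
\end{proof}

\section{The linear algebra of Floer simple knots}\label{sec:simple}

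For a knot $K$ in a homology sphere and $t\in\Fb$, put $r(K,t)=\rk(v_0+th_0)$.

\begin{lem}\label{lem:simple}
Let $K\subset Z$ be non-trivial and Floer simple. If $r(K,t)$ is constant on $\Fb\setminus\{0,1\}$, then $\rk G_K\geq2$.
\end{lem}

\begin{proof}
Write $H=\HFK(Z,K)=\bigoplus_mH_m$, where $m$ is the Alexander grading. For $a\in H$ let $a_{\leq s}$ and $a_{\geq s}$ be its projections to the gradings $m\leq s$ and $m\geq s$.

The complexes $C\{i=0\}$ and $C\{j=0\}$ have dimension $n(K)$, and their homology has dimension $n(Z)=n(K)$. So $C$ has no vertical or horizontal arrows, and the differential on $C\{\max(i,j-s)=0\}$ vanishes. We may thus identify $B$ and every $A_s$ with $H$. Then $\varphi$ is an automorphism of $H$, and
\[
v_s(a)=a_{\leq s},\qquad h_s(a)=\varphi(a_{\geq s}).
\]
The Maslov grading of $B$ is that of $H$. The grading of $A_0$ is obtained from it by lowering $H_m$ by $2m$ for each $m>0$.

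\smallskip
\emph{Step 1: $\rk G_K\geq\dim\Ker(v_0+h_0)$.}
Let $a\in\Ker(v_0+h_0)$, and put $x=a_{\leq0}=\varphi(a_{\geq0})$. If $x=0$ then $a=0$, so the linear map $a\mapsto x$ is injective. In the notation of Theorem~\ref{thm:surgery}(b),
\begin{align*}
D(s,a_{\leq0})&=(s,x)&&\text{for }s\geq1,\\
D(0,a)&=(0,x)+(-1,x),\\
D(s,a_{\geq0})&=(s-1,x)&&\text{for }s\leq-1.
\end{align*}
Each $(s,x)$, $s\in\Z$, occurs exactly once on the right. Hence $E_K(x)=0$, and $x\in\Image G_K$ by exactness.

\smallskip
\emph{Step 2: $\dim\Ker(v_0+h_0)\geq2$.}
Let $H^p$ be the part of $H$ of Maslov parity $p\in\Z/2\Z$. Both parts are non-zero, as $K$ is non-trivial. The map $v_0+th_0$ restricts to an endomorphism $L^p_t$ of $H^p\otimes\Fb$. It suffices to prove that $L^p_1$ is singular for each $p$.

Suppose first that $H^p\not\subset H_0$. By symmetry, $H^p\cap H_m\neq0$ for some $m>0$. The sum of the Maslov gradings of a homogeneous basis of $H^p$ is then strictly smaller in $A_0$ than in $B$. So the grading-preserving map $L^p_1$ is not an isomorphism.

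Suppose instead that $H^p\subset H_0$. Then $L^p_t=1+t\varphi|_{H^p}$, which is singular when $t$ is the inverse $t_0$ of an eigenvalue of $\varphi|_{H^p}$. If $t_0=1$ we are done. Otherwise, note that each of $\rk L^0_t$ and $\rk L^1_t$ takes its maximal value for all but finitely many $t\in\Fb$. Their sum is constant on $\Fb\setminus\{0,1\}$, so both are maximal at $t_0$. Hence $\rk L^p_1\leq\rk L^p_{t_0}$, and $L^p_1$ is singular.
\end{proof}

\section{Toroidal homology spheres}\label{sec:tori}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
If $Y$ is the splice of non-trivial knots $K_1\subset Y_1$ and $K_2\subset Y_2$ in homology spheres, then $n(Y)>1$.
\end{thm}

\begin{proof}
Suppose that $n(Y)=1$. The number $n(K_2)-n(Y_2)$ is even and non-negative, and $n(K_1,g_1)\geq1$. So Proposition~\ref{prop:first} shows that $K_2$ is Floer simple. Exchanging the indices, so is $K_1$. In particular $n(Y_2)=n(K_2)\geq3$.

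By \eqref{eq:kunneth} with $s=0$ and Theorem~\ref{thm:surgery}(a), for all non-zero $t$ and $t'$ we have
\begin{equation}\label{eq:jump}
r(J_1,t')-r(J_1,t)=n(Y_2)\cdot\big(r(K_1,t')-r(K_1,t)\big).
\end{equation}
The ranks on the left lie between $0$ and $n(Y)=1$, so both sides vanish. Lemma~\ref{lem:simple} now gives $\rk G_{K_1}\geq2$.

The same argument applies to $-Y$, which is the splice of $\overline K_2$ and $\overline K_1$. With \eqref{eq:mirror} it gives $\rk F_{K_2}=\rk G_{\overline K_2}\geq2$. Then $n(Y)\geq4$ by Proposition~\ref{prop:second}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
An incompressible torus $T$ separates the homology sphere $Y$ into pieces $M_1$ and $M_2$. By Mayer--Vietoris, $H_1(T)\to H_1(M_1)\oplus H_1(M_2)$ is an isomorphism. Each $H_1(M_i)$ has positive rank, so each is $\Z$. The kernels of the maps $H_1(T)\to H_1(M_i)$ are therefore generated by slopes $\lambda_1$ and $\lambda_2$ which form a basis. Filling $M_1$ along $\lambda_2$ and $M_2$ along $\lambda_1$ gives homology spheres, and $Y$ is the splice of the two cores. Neither core has genus zero, since a Seifert disk would compress $T$. Apply Theorem~\ref{thm:main}.
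\end{proof}

\subsection{Sharper bounds}
A few more lines recover the bound of \cite{HRW} for homology spheres. Nothing above depends on this subsection.

\begin{cor}\label{cor:sharper}
Under the hypotheses of Theorem~\ref{thm:main},
\[
n(Y)\geq1+2\,n(K_1,g_1)\big(n(K_2)-n(Y_2)\big)\qquad\text{and}\qquad n(Y)\geq5.
\]
\end{cor}

\begin{proof}
For any knot and any $s\geq0$ we have $\rk h_s=\rk v_{-s}\leq\rk v_s$. The equality comes from the symmetry of $C$ in $i$ and $j$ \cite{OS-knot}, and the inequality holds because $v_{-s}$ factors through $v_s$. So the number $\delta$ in \eqref{eq:delta} is at most $\rk h_s\leq\rk v_s$, and also at most $n(Y)-\rk v_s$. Hence $2\delta\leq n(Y)$. As $n(Y)$ is odd, the first bound follows.

Now suppose that $n(Y)\leq3$. By the first bound both knots are Floer simple, and $n(Y_2)\geq3$. If $r(K_1,t)<r(K_1,t')$ for some $t,t'\notin\F$, then \eqref{eq:jump} forces $r(J_1,t)=0$ and $r(J_1,t')=3$. But $v_0$ and $h_0$ are defined over $\F$, so $v_0+th_0=0$ implies $v_0=h_0=0$, which contradicts $r(J_1,t')=3$. Thus Lemma~\ref{lem:simple} applies to $K_1$, and likewise to $\overline K_2$. As before we obtain $n(Y)\geq4$, a contradiction. Since $n(Y)$ is odd, it is at least $5$.
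\end{proof}

When $Y_2$ is an $L$-space, $n(K_2)-n(Y_2)\geq2\,n(K_2,g_2)$, and the first bound gives
\[
n(Y)\geq1+4\,n(K_1,g_1)\,n(K_2,g_2).
\]
This is the Heegaard Floer form of the inequality in \cite[Theorem 1.1]{BS}, with no hypothesis on $Y_1$.

\begin{thebibliography}{99}

\bibitem{BS} J.~A. Baldwin and S.~Sivek, \emph{Instanton L-spaces and splicing}, Ann. H. Lebesgue 5 (2022); arXiv:2103.08087.

\bibitem{Ef-splicing} E.~Eftekhary, \emph{Floer homology and splicing knot complements}, Algebr. Geom. Topol. 15 (2015); arXiv:0802.2874.

\bibitem{Ef-tori} E.~Eftekhary, \emph{Bordered Floer homology and existence of incompressible tori in homology spheres}, Compos. Math. 154 (2018); arXiv:1504.05329.

\bibitem{HRW} J.~Hanselman, J.~Rasmussen and L.~Watson, \emph{Bordered Floer homology for manifolds with torus boundary via immersed curves}, J. Amer. Math. Soc. 37 (2024); arXiv:1604.03466.

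\bibitem{HeL} M.~Hedden and A.~S. Levine, \emph{Splicing knot complements and bordered Floer homology}, J. Reine Angew. Math. 720 (2016); arXiv:1210.7055.

\bibitem{HoL} J.~Hom and T.~Lidman, \emph{Dehn surgery and non-separating two-spheres}, arXiv:2006.11249.

\bibitem{Ju1} A.~Juh\'asz, \emph{Holomorphic discs and sutured manifolds}, Algebr. Geom. Topol. 6 (2006), 1429--1457.

\bibitem{Ju2} A.~Juh\'asz, \emph{Floer homology and surface decompositions}, Geom. Topol. 12 (2008), 299--350.

\bibitem{Ni-fibred} Y.~Ni, \emph{Knot Floer homology detects fibred knots}, Invent. Math. 170 (2007), 577--608.

\bibitem{Ni-spheres} Y.~Ni, \emph{Nonseparating spheres and twisted Heegaard Floer homology}, Algebr. Geom. Topol. 13 (2013), 1143--1159.

\bibitem{Ni-G} Y.~Ni, \emph{Property G and the $4$-genus}, arXiv:2007.03721.

\bibitem{OS-prop} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. 159 (2004), 1159--1245.

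\bibitem{OS-knot} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. 186 (2004), 58--116.

\bibitem{OS-genus} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. 8 (2004), 311--334.

\bibitem{OS-four} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. 202 (2006), 326--400.

\bibitem{OS-surgery} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and integer surgeries}, Algebr. Geom. Topol. 8 (2008), 101--153.

\bibitem{Ra} J.~Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard University, 2003.

\bibitem{Ze} I.~Zemke, \emph{Graph cobordisms and Heegaard Floer homology}, arXiv:1512.01184.

\end{thebibliography}

\end{document}
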